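\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\depth}{depth}
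\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\power}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\BS}{\mathbb S}
\newcommand{\cK}{\mathcal K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sG}{\mathscr G}
\newcommand{\zs}{0^{\#}}
\newcommand{\tup}[1]{\langle#1\rangle}

\title{The price of restoring choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study when a model of $\ZF$ can be extended to a model of $\ZFC$ with the same ordinals. We show that any definable class of $\Sigma_1$ statements about the ground model can be made a precondition for restoring choice over a symmetric extension, without changing any given initial segment of the universe. If $\zs$ exists, there is an inner model of $L[\zs]$, with the same reals and cofinalities as $L$, every extension of which to a model of countable choice contains $\zs$. So choice can be restored over this model, but not by class forcing. Finally, the countable transitive models of $\ZF$ of any given possible height over which choice can be restored form a complete analytic set. In particular, they have no first-order characterisation.
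\end{abstract}
\maketitle

\section{Introduction}
When the axiom of choice fails, some choice functions are missing, and it is natural to try to put them back. Call a transitive model of $\ZF$ \textit{restorable} if it is contained in a transitive model of $\ZFC$ with the same ordinals. Which models are restorable, and what does it take to restore them?

The known sufficient conditions come from forcing. Blass \cite{Blass} showed that choice can be forced by a set forcing exactly when his principle of small violations of choice holds. Woodin \cite{Woodin} restored choice by class forcing from a proper class of supercompact cardinals, and Usuba \cite{Usuba} reduced the hypothesis to a proper class of L\"owenheim--Skolem cardinals.

In the other direction, Morris \cite{Morris} built a model in which every ordinal is an image of the power set of some countable union of countable sets. In an extension satisfying choice, the continuum would have to be larger than every ordinal. Gitik's model \cite{Gitik}, which has no uncountable regular cardinals, is not restorable either. Karagila \cite{K:Morris,K:Failures} reconstructed and strengthened Morris' theorem, and made it into a method, Morris coding, for rendering failures of choice irreparable.

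In all of these cases, either choice can be forced, or a single sentence true in the model explains why nothing can be done. One might hope that this dichotomy is a theorem. Karagila asks for a criterion for the failures to which Morris coding applies \cite[\S6.1]{K:Failures}, and behind this lies the question of whether there is a criterion for restorability itself.\footnote{We recall that the question of whether restorability is first-order was raised on MathOverflow by Dmytro Taranovsky.} We show that both halves of the dichotomy fail. The source of the failure is that Morris' obstruction is the extreme case of a much more general one.

\begin{theorem*}[Theorem~\ref{thm:universal}]
Let $V$ be a model of $\ZFC$, let $\varphi$ be a $\Sigma_1$ formula, and let $\Psi$ be a definable class. There is a class symmetric system, preserving $\ZF$ and any prescribed $V_\eta$, such that every outer model of the symmetric extension in which choice holds satisfies $\varphi(a)$ for all $a\in\Psi$. Apart from the presence of certain Cohen subsets, this is all that is needed for a model of $\ZFC$ to contain such a symmetric extension.
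\end{theorem*}

If $\varphi$ is contradictory, we recover Morris' conclusion. But we may also demand that $\omega_1^V$ be collapsed, that a given forcing have a generic filter, or that there be inner models with large cardinals. A variant of the construction gives the following.

\begin{theorem*}[Theorem~\ref{thm:sharp}]
If $\zs$ exists, then there is a symmetric extension $M\subseteq L[\zs]$ of $L$, with the same reals, cardinals and cofinalities as $L$, such that $L[\zs]$ is the least model of $\ZF+\AC_\omega$ containing $M$. No class forcing extension of $M$ satisfies $\ZFC$.
\end{theorem*}

\begin{theorem*}[Theorem~\ref{thm:complete}]
Let $\theta$ be the height of a countable transitive model of $\ZF$. The restorable models of height $\theta$ form a complete analytic set. So no first-order theory, and no sentence of $L_{\omega_1,\omega}$, characterises them.
\end{theorem*}

The last theorem needs no large cardinals. From an inaccessible cardinal we also obtain two elementarily equivalent models of which exactly one is restorable (Theorem~\ref{thm:pair}).

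The method of \cite{K:Failures} is to add symmetric copies of structures from the ground model. We add symmetric copies of structures which need not exist in the ground model, where only their finite pieces are available. Such a structure has a large supply of respondents, each of whom proposes a solution to a given problem. The proposals cannot be read without a choice function. They may contain mistakes, but every mistake is marked in a way that distinguishes its author from the other respondents. Once choice is available, Hartogs' theorem provides two respondents who cannot be distinguished, and they must be right.

The use of Hartogs' theorem against arbitrarily large families of eventually different objects is Morris' idea, and our symmetric systems are modelled on \cite[\S\S3--4]{K:Failures}. That a complete description of a structure may have a model only in a generic extension is well known in model theory \cite{LS,KMS}, and symmetric models generated by invariants of generic structures were studied by Shani \cite{Shani}. For models of $\ZFC$, the non-characterisation results of Stanley \cite{Stanley:club,Stanley:outer} on clubs in outer models are the closest relatives of Theorem~\ref{thm:complete} that we know.

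\subsection{Structure of this paper}
After the preliminaries, Section~\ref{sec:copies} develops the symmetric extensions that we use. Section~\ref{sec:universal} proves the general coding theorem, Section~\ref{sec:sharp} deals with $\zs$ and class forcing, and Section~\ref{sec:criterion} computes the complexity of restorability. We close with some questions.

\section{Preliminaries}
All models are transitive, and are either countable sets or proper classes of some ambient universe. An \textit{outer model} of $M$ is a model $N\supseteq M$ of $\ZF$ with the same ordinals. We do not assume that $M$ is definable in $N$. A \textit{ground model} is a model $V$ of $\ZFC$, possibly with an additional predicate which is allowed in the axiom schemes. Definitions over $V$ may use this predicate and parameters. A \textit{class forcing extension} is an extension by a class forcing which is definable with parameters and satisfies the forcing theorem.

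We write $\AC_\omega$ and $\AC_\WO$ for choice from countable and from well-orderable families, and $\aleph(X)$ for the least ordinal which does not inject into $X$. For forcing we follow \cite{Jech}. As in \cite{K:Failures}, if $X$ is a set of names, then $X^\bullet=\{\tup{1,\dot x}\mid\dot x\in X\}$, and similarly for tuples. The set of names appearing in $\dot x$ is $\dom\dot x$. The forcing $\Add(\kappa,J)$ consists of the partial functions $J\times\kappa\to2$ of size ${<}\kappa$.

A forcing is $\kappa$-closed if decreasing sequences of length ${<}\kappa$ have lower bounds. If $\CC$ is $\kappa$-closed and $|\PP|<\kappa$, then $\CC$ adds no subsets to $\PP$. Hence \emph{any} two $V$-generic filters for $\PP$ and $\CC$ are mutually generic.

We use Silver's theory of indiscernibles and the following two theorems of $\ZFC$, all of which are in \cite[Chapter~18]{Jech}. Note that if an inner model satisfies ``$\zs$ exists'', then so does the universe.

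\begin{theorem*}[Jensen]
If $\zs$ does not exist and $\mu$ is a singular cardinal, then $(\mu^+)^L=\mu^+$.
\end{theorem*}
\begin{theorem*}[Kunen]
If $\lambda$ is an uncountable cardinal and some elementary embedding $L_\lambda\to L_\lambda$ moves an ordinal, then $\zs$ exists.
\end{theorem*}

The next two lemmas are folklore; for the second compare \cite{Friedman}.

\begin{lemma}[$\ZF$]\label{lem:covering}
If $\zs$ does not exist and $\mu$ is a singular cardinal, then $(\mu^+)^L$ is regular.
\end{lemma}
\begin{proof}
Otherwise, let $A$ be a set of ordinals coding short cofinal subsets of $\mu$ and of $(\mu^+)^L$. Then Jensen's theorem fails in $L[A]$.
\end{proof}

\begin{lemma}\label{lem:sharp-generics}
Suppose that $\zs$ exists, $\mu$ is an infinite cardinal of $L$, and $\kappa=(\mu^+)^L$. Then in $L[\zs]$ the cofinality of $\kappa$ is $\omega$, and there is an $L$-generic filter for $\Add(\kappa,1)^L$.
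\end{lemma}
\begin{proof}
Let $j_1<j_2<\dots$ be the first $\omega$ indiscernibles above $\mu$, and let $\gamma=(\mu^{++})^L<j_1$. By remarkability, each member of $L_\gamma$ is $t(\vec\alpha,j_1,\dots,j_n)$ for some Skolem term $t$ and ordinals $\vec\alpha\leq\mu$. Fixing $t$ and varying $\vec\alpha$, we see that $L_\gamma$ is a countable union of constructible sets, each of size at most $\mu$ in $L$. Each of these meets $\kappa$ in a bounded set, which proves the first claim. Every constructible dense open subset of $\Add(\kappa,1)^L$ belongs to $L_\gamma$, and those in a single piece have a dense intersection. So there are only countably many dense sets to meet.
\end{proof}

\section{Symmetric copies of structures that do not exist}\label{sec:copies}
\subsection{Amalgamation classes}
Fix a non-empty set $\Sigma$ of sorts and a relational language of any size, without nullary symbols. In a structure, every point has exactly one sort.

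\begin{definition}
An \textit{amalgamation class} is a class $\cK$ of finite structures, closed under isomorphisms and substructures, in which every sort occurs, and which has disjoint amalgamation: if $s_1,s_2\in\cK$ agree on the intersection of their universes, then both are substructures of some $s\in\cK$ on the union of their universes.

A \textit{$\cK$-structure} is a structure all of whose finite substructures are in $\cK$. It is \textit{rich} if, whenever $s$ is a finite substructure and $s'\in\cK$ extends $s$ by one point, $s'$ embeds into it over $s$.
\end{definition}

We identify $\cK$ with the set of its members whose universe is a natural number, so these notions make sense, and are absolute, in outer models. In a rich structure the extension property holds for all finite $s'$, by induction. Any two countable rich $\cK$-structures are isomorphic, by back-and-forth. If $\cK$ is uncountable, there may be no rich structure at all.

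When we do build a rich structure, we work in $\ZFC$ and add the points one at a time, in a well-ordered sequence. Each new point $w$ comes with a finite set $b(w)$ of earlier points, its \textit{base}, and with a member of $\cK$ on $b(w)\cup\{w\}$ which extends the structure already on $b(w)$. These data are \textit{prescribed}. We must then supply a \textit{rule} for choosing the remaining data involving $w$ and earlier points.

\begin{lemma}\label{lem:rule}
Suppose that there is a rule which, if followed from the start, always produces a $\cK$-structure. Then for every infinite cardinal $\kappa\geq|\cK|$ there is a rich $\cK$-structure in which each sort has size $\kappa$.
\end{lemma}
\begin{proof}
Proceed in $\omega$ rounds. In each round list, $\kappa$ times each, the isomorphism types of one-point extensions in $\cK$ of the finite substructures built in earlier rounds, including the empty one. Add a point for each entry in the list.
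\end{proof}

\subsection{The symmetric system}
Let $V$ be a ground model, $\eta$ an ordinal, and $\tup{\cK_\alpha\mid\alpha\in\Ord}$ a definable sequence of amalgamation classes, with sets of sorts $\Sigma_\alpha$. Working in $V$, we define the following by recursion.
\begin{enumerate}
\item $\PP_\alpha$ is the finite support product of $\CC_\beta\times\BS_\beta$ for $\beta<\alpha$.
\item $\kappa_\alpha$ is the least successor cardinal above $\aleph_0$, $|V_\eta|$, $|\cK_\alpha|$ and $|\PP_\alpha|$.
\item $Z_\alpha=\{\alpha\}\times\Sigma_\alpha\times\kappa_\alpha$, where the sort of a point is its middle coordinate, and $J_\alpha=Z_\alpha\times\kappa_\alpha$.
\item $\CC_\alpha=\Add(\kappa_\alpha,J_\alpha)$, which is isomorphic to $\Add(\kappa_\alpha,1)$.
\item $\BS_\alpha$ consists of the members of $\cK_\alpha$ whose universe is a finite subset of $Z_\alpha$, with the given sorts. Extensions are stronger.
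\end{enumerate}
Let $\PP=\bigcup_\alpha\PP_\alpha$, $J=\bigcup_\alpha J_\alpha$ and $J_{<\beta}=\bigcup_{\alpha<\beta}J_\alpha$. A condition has a \textit{Cohen part} and a \textit{structure part}. We refer to $\tup{z,\xi}\in J$ as a \textit{column over $z$}.

Let $\sG_\alpha$ be the group of permutations of $J_\alpha$ of the form $\pi(z,\xi)=\tup{\pi^*z,\pi_z\xi}$, where $\pi^*$ is a permutation of $Z_\alpha$ preserving the sorts and each $\pi_z$ is a permutation of $\kappa_\alpha$. It acts on $\CC_\alpha$ by moving the columns, and on $\BS_\alpha$ through $\pi^*$. The finite support product $\sG$ of these groups acts on $\PP$ and on names.

For a finite $E\subseteq J$, let $\fix(E)$ be its pointwise stabiliser. We say that $E$ \textit{supports} $\dot x$ if $\pi\dot x=\dot x$ for all $\pi\in\fix(E)$. Let $\HS_\beta$ be the class of $\PP_\beta$-names which hereditarily have finite supports, and let $\HS=\bigcup_\beta\HS_\beta$. A name in $\HS_\beta$ has a support contained in $J_{<\beta}$.

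For atomic formulas, $\forces$ is the forcing relation of any sufficiently large $\PP_\beta$. It is extended to all formulas by the usual clauses, with the quantifiers ranging over $\HS$. For each formula this relation is definable in $V$, and the Symmetry Lemma holds: $p\forces\varphi(\dot x)$ if and only if $\pi p\forces\varphi(\pi\dot x)$.

Let $E^*$ be the set of points over which the columns in $E$ lie. We say that $p$ \textit{covers} $E$ if $E^*$ is contained in the universe of its structure part. In that case $p\restriction E$ is obtained by restricting the Cohen part to the columns in $E$, and the structure part to $E^*$.

\begin{lemma}[Restriction Lemma]
If $E$ supports $\dot x$, $p$ covers $E$, and $p\forces\varphi(\dot x)$, then $p\restriction E\forces\varphi(\dot x)$.
\end{lemma}
\begin{proof}
By the Symmetry Lemma it is enough to find, for each $q\leq p\restriction E$, some $\pi\in\fix(E)$ such that $\pi q$ is compatible with $p$. Work in one coordinate $\alpha$ at a time. Choose $\pi^*$ to fix $E^*$ and to move the other points of the structure part of $q$ away from those of $p$. The two structures then meet in $E^*$, where they agree, so they can be amalgamated. Since fewer than $\kappa_\alpha$ columns are used by $p$ and $q$, we can choose the $\pi_z$ so that $\pi$ fixes $E$ and sends the other columns used by $q$ to columns not used by $p$.
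\end{proof}

\subsection{Realisations}
A generic filter for $\PP$ may collapse every cardinal. We will need much less than genericity.

\begin{definition}
A \textit{realisation} is a sequence $G=\tup{H_\alpha,\fA_\alpha\mid\alpha\in\Ord^V}$ such that $H_\alpha$ is $V$-generic for $\CC_\alpha$, and $\fA_\alpha$ is a rich $\cK_\alpha$-structure on the sorted set $Z_\alpha$. We identify $G$ with the filter of conditions whose Cohen parts are in the $H_\alpha$ and whose structure parts are substructures of the $\fA_\alpha$. The \textit{symmetric extension} given by $G$ is $M_G=\{\dot x^G\mid\dot x\in\HS\}$.
\end{definition}

Every $V$-generic filter for $\PP$ is a realisation, so realisations exist when $V$ is countable. For $e\in J_\alpha$, let $c_e\colon\kappa_\alpha\to2$ be the function which $H_\alpha$ puts in the column $e$. For a finite $E\subseteq J$, let $\CC_E$ be the forcing of Cohen parts using only columns in $E$, and let $G_E=G\cap\CC_E$. As $\CC_\alpha$ is $\kappa_\alpha$-closed and $\kappa_\alpha>|\PP_\alpha|$, any finitely many of the $H_\alpha$ are mutually generic. So $G_E$ is $V$-generic for $\CC_E$.

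The next lemma says that realisations are symmetrically generic in the sense of \cite{K:Iterations}.

\begin{lemma}\label{lem:generic}
A realisation $G$ meets every definable dense open class $D\subseteq\PP$ which is invariant under $\fix(E)$ for some finite $E$.
\end{lemma}
\begin{proof}
Let $s\in G$ be the structure which the $\fA_\alpha$ induce on $E^*$. The Cohen parts of the conditions $q\restriction E$, for $q\in D$ below $s$, form a dense subset of $\CC_E$ in $V$. So there is $q\in D$ with $q\restriction E\in G$. By richness, the structure part of $q$ embeds into the $\fA_\alpha$ over $E^*$. This finite embedding is induced by a member of $\fix(E)$, so we may assume that the structure part of $q$ is in $G$.

Let $q_\alpha$ be the Cohen part of $q$ in the coordinate $\alpha$. The conditions in $\CC_\alpha$ which extend $\pi q_\alpha$ for some $\pi\in\sG_\alpha\cap\fix(E)$ with $\pi^*=\id$ are dense below the restriction of $q_\alpha$ to $E$, as in the previous proof. So $H_\alpha$ contains some such $\pi q_\alpha$. Doing this in each of the finitely many coordinates used by $q$, we obtain $\pi\in\fix(E)$ with $\pi q\in G\cap D$.
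\end{proof}

A general theory of class symmetric systems is developed in \cite{HPS}. Since our filters are not generic, we verify the axioms directly.

\begin{theorem}\label{thm:ZF}
Let $G$ be a realisation and let $M=M_G$.
\begin{enumerate}
\item $M\models\varphi(\dot x^G)$ if and only if some $p\in G$ forces $\varphi(\dot x)$.
\item $M$ is an outer model of $V$.
\item $M$ contains every $G_E$, and an isomorphic copy of every $\fA_\alpha$.
\item Every subclass of $V$ which is definable in $M$ with parameters is definable in $\tup{V[G_E],V}$ for some finite $E$. Consequently $V_\eta^M=V_\eta$, $M$ has no new reals, and if $V\models\GCH$, then $M$ has the same cardinals and cofinalities as $V$.
\item If $N$ is an outer model of $V$ containing all the proper initial segments of $G$, then $M\subseteq N$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The usual proof, for atomic formulas as well, uses genericity only to meet open classes $D$ which are dense below a member of $G$, and are defined from finitely many names and the forcing relation. Such a class is invariant under $\fix(E)$, where $E$ supports these names. Apply Lemma~\ref{lem:generic} to the class of conditions which are in $D$ or have no extension in $D$.

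(2) As usual, $M$ is transitive, contains $V$, has the same ordinals, and is closed under pairs and unions. Let $\dot W_\gamma=X^\bullet$, where $X$ is the set of names in $\HS_\gamma$ of name rank below $\gamma$. This name has empty support. Let $\dot a$, and the parameters of the formulas below, be in $\HS_\beta$.

For Separation, use $\{\tup{p,\dot z}\in\PP_\beta\times\dom\dot a\mid p\forces\dot z\in\dot a\land\varphi(\dot z)\}$. This name is in $\HS_\beta$, and it has the right value by (1) and the Restriction Lemma.

For Collection, choose $\gamma$ so that for all $\dot z\in\dom\dot a$ and $p\in\PP_\beta$, if there are $q$ and $\dot y$ such that $q$ projects to $p$ and $q\forces\varphi(\dot z,\dot y)$, then there are such $q$ and $\dot y$ with $\dot y\in\dom\dot W_\gamma$. Suppose that $M\models\varphi(\dot z^G,\dot y^G)$. Let $E\subseteq J_{<\beta}$ support $\dot z$ and the parameters, and let $q\in G$ cover $E$ and force $\varphi(\dot z,\dot y)$. Some $q'$ with the same projection to $\PP_\beta$ forces $\exists y\in\dot W_\gamma\,\varphi(\dot z,y)$. By the Restriction Lemma, so does $q'\restriction E=q\restriction E$, which is in $G$.

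For Power Set, increase $\beta$ so that $|\dom\dot a|<\kappa_\beta$. Suppose that $\dot x^G\subseteq\dot a^G$, and let $E$ support $\dot x$ and $\dot a$. Let $F=E\setminus J_{<\beta}$, let $s\in G$ be the structure induced on $F^*$, and put
\[\dot x'=\{\tup{p,\dot z}\in\PP_\beta\times\dom\dot a\mid\exists r\in G_F:\ p\land r\land s\forces\dot z\in\dot x\}.\]
This set lies in $V[G_F]$, and $\CC_F$ is $\kappa_\beta$-closed, so $\dot x'\in V$. It is supported by $E\cap J_{<\beta}$, and by the Restriction Lemma its value is $\dot x^G$. So all the subsets of $\dot a^G$ in $M$ belong to a single $\dot W_\gamma^G$, and Separation applies.

(3) The canonical name $\dot c_e$ is supported by $\{e\}$, so $G_E\in M$. For $z\in Z_\alpha$ let $\dot a_z=\{\dot c_{z,\xi}\mid\xi<\kappa_\alpha\}^\bullet$. These names have distinct values, and $\pi\dot a_z=\dot a_{\pi^*z}$. For each sort or relation symbol $R$, the name
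\[\{\tup{s,\tup{\dot a_{z_1},\dots,\dot a_{z_n}}^\bullet}\mid s\in\BS_\alpha,\ s\models R(z_1,\dots,z_n)\}\]
has empty support. Hence so does the name for the indexed family of all of them, and its value is a copy of $\fA_\alpha$.

(4) Let $E$ support $\dot x$, and let $s\in G$ be the structure induced on $E^*$. For $a\in V$ we have $M\models\varphi(a,\dot x^G)$ if and only if $r\land s\forces\varphi(\check a,\dot x)$ for some $r\in G_E$. The consequences follow, since $\CC_E$ is $\kappa_0$-closed and, under $\GCH$, preserves cofinalities.

(5) The value of a name in $\HS_\beta$ is computed from $G\restriction\beta$.
\end{proof}

In Section~\ref{sec:criterion} we will use the fact that $M_G$ does not remember how its Cohen sets were enumerated.

\begin{lemma}\label{lem:rearrange}
Let $G$ and $G'$ be realisations. Suppose that $h$ is a permutation of $J$, not necessarily amenable to $V$, of the form $h(z,\xi)=\tup{h^*z,h_z\xi}$, such that $h^*$ restricts to an isomorphism $\fA'_\alpha\to\fA_\alpha$ for each $\alpha$, and $c'_e=c_{h(e)}$ for each $e$. Then $M_{G'}=M_G$.
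\end{lemma}
\begin{proof}
On any finite set, $h$ agrees with some member of $\sG$. We show by induction on name rank that if $E$ supports $\dot x$ and $\pi$ agrees with $h$ on $E$, then $\dot x^{G'}=(\pi\dot x)^G$. Suppose that $\dot y\in\dom\dot x$ and $\dot y^{G'}\in\dot x^{G'}$. Let $F\supseteq E$ support $\dot y$, let $p\in G'$ cover $F$ and force $\dot y\in\dot x$, and let $\tau\in\sG$ agree with $h$ on $F$. Then $\tau(p\restriction F)$ is in $G$ and forces $\tau\dot y\in\tau\dot x=\pi\dot x$. By induction $\dot y^{G'}=(\tau\dot y)^G\in(\pi\dot x)^G$. The reverse inclusion is the same argument applied to $h^{-1}$, $\pi^{-1}$ and $\pi\dot x$.
\end{proof}

\section{First application: a universal Morris model}\label{sec:universal}
\subsection{Selection problems}
A \textit{selection problem} $\Pi$ consists of pairwise disjoint non-empty sets $\tup{O_i\mid i\in I}$ and a symmetric relation, \textit{clashing}, between members of different $O_i$. A \textit{solution} is some $u\in\prod_{i\in I}O_i$ no two of whose values clash.

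\begin{lemma}\label{lem:sigma1}
For every $\Sigma_1$ formula $\varphi$ we can define in $V$ selection problems $\Pi(a,\gamma)$, for $a\in V$ and ordinals $\gamma$, such that for every outer model $N$ of $V$:
\begin{enumerate}
\item if $\Pi(a,\gamma)$ has a solution in $N$ for every $\gamma$, then $N\models\varphi(a)$;
\item if $N\models\ZFC+\varphi(a)$, then $\Pi(a,\gamma)$ has a solution in $N$ for every $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t$ be the transitive closure of $\{a\}$, and let $W=t\times\omega$, identifying $t$ with $t\times\{0\}$. Consider the following statement.
\begin{itemize}
\item[$(*)$] Either $\gamma$ injects into $W$, or there is an extensional structure $\tup{U,\varepsilon}$ with $t\subseteq U\subseteq W$, which end-extends $\tup{t,\in}$, satisfies $\varphi(a)$, and has a map into $\gamma$ carrying $\varepsilon$ to $<$.
\end{itemize}
If $(*)$ holds in $N$ for $\gamma=\aleph(W)^N$, then the transitive collapse of $U$ shows that $N\models\varphi(a)$. If $N\models\ZFC+\varphi(a)$, then in $N$ there is a transitive set of size at most $|W|$ which contains $a$ and satisfies $\varphi(a)$. Its rank is less than $|W|^+$, so $(*)$ holds for all $\gamma$.

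It remains to turn $(*)$ into a selection problem. It is an existential second-order statement about a structure in $V$ whose universe $B$ is the disjoint union of $W$ and $\gamma$. As $B$ is well-orderable, Skolemisation makes it equivalent, in every outer model, to a statement $\exists f_1\dots\exists f_k\,\forall\vec x\in B^n\,\psi(\vec x)$ with $\psi$ quantifier-free. Let $O_{\vec x}$ consist of the pairs $\tup{\vec x,\vec g}$, where $\vec g$ is a $k$-tuple of finite partial functions on $B$ which give values to all the terms in $\psi(\vec x)$ and make it true. Two such pairs clash if their partial functions disagree somewhere. Solutions give rise to witnesses $\vec f$, and conversely. If some $O_{\vec x}$ is empty, then $(*)$ fails in every outer model, and we use instead two singletons which clash.
\end{proof}

\subsection{Respondents and tickets}
Given a selection problem $\Pi$ and an ordinal $\lambda>0$, we define a class $\cK(\Pi,\lambda)$. Its sorts are $X_{n,i}$, for $n<\omega$ and $i\in I$, and $Y_\beta$, for $\beta<\lambda$. A point of sort $X_{n,i}$ is a \textit{question of level $n$ about $i$}, and a point of sort $Y_\beta$ is a \textit{respondent}. A \textit{test} of level $n$ is an unordered pair of questions of level $n$ about different indices. A structure in $\cK(\Pi,\lambda)$ is finite, and carries the following data, each possible value being represented by a relation symbol.
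\begin{enumerate}
\item For each respondent $y$ and question $x$ about $i$, an \textit{answer} $v(y,x)\in O_i$.
\item For each respondent $y$ and test $e=\{x,x'\}$ such that $v(y,x)$ and $v(y,x')$ clash, and for no other tests, a \textit{ticket} $t(y,e)<\omega$.
\item For any two distinct respondents, a number $d(y,y')=d(y',y)<\omega$.
\end{enumerate}
These are subject to a single axiom:
\begin{equation}\tag{$\dagger$}
\text{if $y\neq y'$, $e$ has level $n$, and $t(y,e)=t(y',e)$, then $n<d(y,y')$.}
\end{equation}
The equation between the tickets means in particular that both are defined.

\begin{lemma}
$\cK(\Pi,\lambda)$ is an amalgamation class.
\end{lemma}
\begin{proof}
To amalgamate $s_1$ and $s_2$, choose the missing answers arbitrarily. Choose the missing tickets distinct from each other and from all the old tickets, and the missing values of $d$ larger than all the levels present. In a violation of $(\dagger)$, both tickets and the value $d(y,y')$ would have to be old. Then any two of the four points involved lie together in $s_1$ or in $s_2$. So all four lie in one of these structures, which is impossible.
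\end{proof}

\begin{lemma}\label{lem:extract}
Assume $\ZF+\AC_\WO$, and let $\Pi$ be a selection problem with $I$ well-orderable. For all sufficiently large $\lambda$, if there is a $\cK(\Pi,\lambda)$-structure with no empty sort, then $\Pi$ has a solution.
\end{lemma}
\begin{proof}
Let $R$ be the set of pairs consisting of a function $\omega\times I\to\bigcup_iO_i$ and a partial function $\omega\times[I]^2\to\omega$, and suppose that $\lambda\geq\aleph(R)$. Choose a point $x_{n,i}$ of each sort $X_{n,i}$ and a point $y_\beta$ of each sort $Y_\beta$. The answers and tickets of $y_\beta$ on the chosen questions form a member of $R$, so they are the same for some $y_\beta\neq y_{\beta'}$. Let $n=d(y_\beta,y_{\beta'})$. By $(\dagger)$, $y_\beta$ has no ticket for any test $\{x_{n,i},x_{n,j}\}$. So $i\mapsto v(y_\beta,x_{n,i})$ is a solution.
\end{proof}

In a rich structure every respondent makes every possible mistake. The point of the next lemma is that the mistakes can nevertheless be kept sparse.

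\begin{lemma}\label{lem:build}
Assume $\ZFC$. If $\Pi$ has a solution, then for every $\lambda$ and every infinite cardinal $\kappa\geq|\cK(\Pi,\lambda)|$ there is a rich $\cK(\Pi,\lambda)$-structure in which each sort has size $\kappa$.
\end{lemma}
\begin{proof}
Let $u$ be a solution. We give a rule for Lemma~\ref{lem:rule}. Answers and values of $d$ are chosen as follows.
\begin{enumerate}
\item[(a)] An answer to a question about $i$ which is not prescribed is $u(i)$.
\item[(b)] When a respondent $y$ is added, and $y'\notin b(y)$ is an earlier respondent, $d(y,y')$ is larger than the level of every question in $b(y)$.
\end{enumerate}
It remains to choose the tickets so that $(\dagger)$ is preserved.

Suppose that we are adding a respondent $y$. Whenever a ticket $t(y,e)$ is needed and is not prescribed, choose it different from the finitely many $t(y',e)$ with $y'\in b(y)$. Then $(\dagger)$ holds for $y$ and $y'\in b(y)$, either by this choice or because the prescribed structure satisfies it. If $y'\notin b(y)$ and $y$ has a ticket for $e$, then by (a) the test $e$ meets $b(y)$. So by (b) its level is less than $d(y,y')$.

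Suppose that we are adding a question $x$ of level $n$. We treat each new test $e=\{x,x'\}$ separately. Let $A$ be the set of respondents who need a ticket for $e$, and let $F=A\cap(b(x)\cup b(x'))$. The set $F$ is finite, and contains all the respondents whose ticket for $e$ is prescribed. Give the other members of $F$ tickets which are distinct from each other and from the prescribed ones. Then go through $A\setminus F$ in the order of construction, and give each $y$ a ticket different from those of the finitely many members of $F\cup(A\cap b(y))$.

Suppose that two respondents now have the same ticket for $e$. If both tickets are prescribed, then $(\dagger)$ holds for them. Otherwise both respondents are in $A\setminus F$, and the earlier one, $y'$, is not in the base of the later one, $y$. The answer $v(y,x)$ is not prescribed, and $u$ is a solution, so $v(y,x')$ must be prescribed. Since $y\notin b(x')$, we have $x'\in b(y)$. By (b), $d(y,y')>n$.
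\end{proof}

\subsection{The coding theorem}
\begin{theorem}\label{thm:universal}
Let $V$ be a ground model, $\eta$ an ordinal, $\varphi$ a $\Sigma_1$ formula, and $\Psi$ a definable class. There is a symmetric system as in Section~\ref{sec:copies} with the following properties.
\begin{enumerate}
\item For every realisation $G$, every outer model of $M_G$ which satisfies $\AC_\WO$ satisfies $\varphi(a)$ for all $a\in\Psi$.
\item Let $N\models\ZFC$ be an outer model of $V$ which is countable or has a definable well-ordering. Then $M_G\subseteq N$ for some realisation $G$ if and only if $N\models\varphi(a)$ for all $a\in\Psi$, and $N$ contains a $V$-generic filter for each $\Add(\kappa_\alpha,1)^V$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Pi_\alpha$ be the disjoint union of the problems $\Pi(a,\gamma)$, for $a\in\Psi\cap V_\alpha$ and $\gamma<\alpha$, with no clashes between different summands. Let $\cK_\alpha=\cK(\Pi_\alpha,\alpha+1)$.

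(1) Fix $a\in\Psi$ and $\gamma$. For all large $\alpha$, discarding the irrelevant questions from the copy of $\fA_\alpha$ in $M_G$ leaves a $\cK(\Pi(a,\gamma),\alpha+1)$-structure with no empty sort. By Lemma~\ref{lem:extract}, applied in the outer model, $\Pi(a,\gamma)$ has a solution there. Now use Lemma~\ref{lem:sigma1}.

(2) The conditions are necessary by (1) and Theorem~\ref{thm:ZF}(3). Suppose that they hold. Then every $\Pi_\alpha$ has a solution in $N$, so by Lemma~\ref{lem:build} there is in $N$ a rich $\cK_\alpha$-structure $\fA_\alpha$ on $Z_\alpha$. There is also a $V$-generic $H_\alpha\subseteq\CC_\alpha$ in $N$. We can select these so that all the proper initial segments of the resulting realisation are in $N$. If $N$ has a definable well-ordering, take the least ones. If $N$ is countable, split its ordinals into $\omega$ bounded intervals and use choice in $N$ on each. By Theorem~\ref{thm:ZF}(5), $M_G\subseteq N$.
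\end{proof}

\section{Sine qua non}\label{sec:sharp}
\subsection{Large cardinals as a precondition}
If $\zs$ exists, then by Lemma~\ref{lem:sharp-generics} the Cohen subsets in Theorem~\ref{thm:universal} are available over $L$. So our symmetric extensions can be found as inner models.

\begin{corollary}\label{cor:sigma13}
Suppose that $\zs$ exists and $\sigma$ is a true $\Sigma^1_3$ sentence, witnessed by a real $r$. There is a symmetric extension $M\subseteq L[\zs,r]$ of $L$ such that every outer model of $M$ which satisfies $\ZFC$ satisfies $\sigma$.
\end{corollary}
\begin{proof}
Let $\varphi(\alpha)$ say that $\alpha$ belongs to a transitive set satisfying $\sigma$ and a fixed, large, finite fragment of $\ZFC$. Let $\Psi=\Ord$. By Shoenfield's theorem and reflection, $L[\zs,r]$ satisfies $\varphi(\alpha)$ for all $\alpha$. Conversely, by Shoenfield's theorem a model of $\ZFC$ which satisfies $\varphi(\omega_1)$ satisfies $\sigma$. Apply Theorem~\ref{thm:universal}.
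\end{proof}

For example, suppose that there is a measurable cardinal above a supercompact cardinal. Then there is a countable iterable structure with a measure on some $\kappa$, whose $V_\kappa$ has a supercompact cardinal. This is a $\Sigma^1_3$ statement, and iterating the measure through the ordinals yields an inner model with a supercompact cardinal. So there is a restorable symmetric extension of $L$ over which choice cannot be restored without producing such an inner model.

\subsection{Countable choice}
For $\zs$ itself, much less than $\AC_\WO$ is enough. Work in $L$, and let $\rho<\lambda$ be uncountable cardinals. Fix an enumeration of the Skolem terms. For a finite $a\subseteq\lambda$, let $f(a)$ be the largest ordinal below $\rho$ which is the value in $L_\lambda$ of one of the first $|a|$ terms at arguments from $a$, or $0$ if there is none.

The class $\cK'(\rho,\lambda)$ has sorts $X_n$ for $n<\omega$, the questions of level $n$, and $Y_\beta$ for $\beta<\lambda$, the respondents. A \textit{panel} is a finite set of at least two respondents. For a panel $P$ we write $f(P)$ for the value of $f$ on the set of indices of its sorts. A structure carries answers $v(y,x)<\rho$ and, for each panel $P$, a number $d(P)<\omega$. The axiom is:
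\begin{itemize}
\item[$(\ddagger)$] if $x$ has level at least $d(P)$, and all the members of $P$ give the same answer $\xi$ to $x$, then $\xi>f(P)$.
\end{itemize}

This is an amalgamation class. Indeed, choose the missing answers distinct from each other and from the old answers, and the missing values of $d$ above all the levels present. If the hypothesis of $(\ddagger)$ holds, then $d(P)$ and all the answers involved are old. So any two points of $P\cup\{x\}$ lie together in one of the two given structures, and therefore all of them do.

\begin{lemma}\label{lem:build2}
In any model of $\ZFC$ in which $\rho$ has cofinality $\omega$, for every infinite cardinal $\kappa\geq|\cK'(\rho,\lambda)|$ there is a rich $\cK'(\rho,\lambda)$-structure in which each sort has size $\kappa$.
\end{lemma}
\begin{proof}
Let $u\colon\omega\to\rho$ be increasing and cofinal. We give a rule for Lemma~\ref{lem:rule}. When a point $w$ is added, choose $m(w)<\omega$ such that $m(w)\geq m(w')$ for all $w'\in b(w)$, and $u(m(w))>f(P)$ for all panels $P\subseteq b(w)\cup\{w\}$. If $x$ has level $n$ and $v(y,x)$ is not prescribed, let
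\[v(y,x)=u(\max\{n,m(x),m(y)\}).\]
If $y$ is the last member of a panel $P$ and $d(P)$ is not prescribed, choose $d(P)$ above the levels of all the questions in $b(y)$, and such that $u(d(P))>f(P)$.

Suppose that $x$ has level $n\geq d(P)$ and that all the members of $P$ answer it by $\xi$. Let $y$ be the last member of $P$, and let $w$ be the later of $x$ and $y$. If $P\cup\{x\}\subseteq b(w)\cup\{w\}$, then $(\ddagger)$ holds because it holds in the prescribed structure. Otherwise we claim that $\xi\geq u(\max\{n,m(y)\})$.

If $w=y$, then $x\notin b(y)$. This is clear if $P\subseteq b(y)\cup\{y\}$, and otherwise it follows from $n\geq d(P)$. So $v(y,x)$ is not prescribed, and the claim follows. The same is true if $w=x$ and $y\notin b(x)$. Finally, if $w=x$ and $y\in b(x)$, then $m(x)\geq m(y)$, and we use the answer of some member of $P\setminus b(x)$.

Now if $d(P)$ is prescribed, then $u(m(y))>f(P)$, and if it is not, then $u(n)\geq u(d(P))>f(P)$. In both cases $\xi>f(P)$.
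\end{proof}

To rule out class forcing we adapt the standard proof that $\zs$ is not class generic over $L$; see \cite{Friedman}. Let $\chi$ be the sentence ``$L_\alpha\prec L_\beta$ whenever $\alpha<\beta$ are uncountable strong limit cardinals''. It follows from the existence of $\zs$.

\begin{proposition}\label{prop:noforcing}
Suppose that the ground model satisfies $V=L$ and has no additional predicate, and let $G$ be a realisation of a system as in Section~\ref{sec:copies}. Then no class forcing extension of $M_G$ satisfies $\ZFC+\chi$.
\end{proposition}
\begin{proof}
Otherwise some condition $p$ forces $\chi$, together with a finite fragment of $\ZFC$ which proves that there are arbitrarily large strong limit cardinals and makes the relation $L_\alpha\prec L_\beta$ absolute. Let $X$ be the class of ordinals which some $q\leq p$ forces to be uncountable strong limit cardinals. It is definable in $M_G$. For each $\alpha\in X$, by extending the witness $q$ we find arbitrarily large $\beta\in X$ with $L_\alpha\prec L_\beta$.

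By induction on formulas, $L_\alpha\prec L$ for all $\alpha\in X$. For if $a\in L_\alpha$ and $L\models\exists y\,\psi(a,y)$, we take $\beta$ as above such that $L_\beta$ contains a witness. The induction hypothesis for $\beta$ gives $L_\beta\models\exists y\,\psi(a,y)$, and so the same holds in $L_\alpha$.

By Theorem~\ref{thm:ZF}(4), $X$ is definable in some $L[G_E]$, and hence so is the satisfaction relation of $L$. Using $G_E$ and the forcing relation of $\CC_E$, the model $L[G_E]$ then defines its own satisfaction relation. This contradicts Tarski's theorem.
\end{proof}

\begin{theorem}\label{thm:sharp}
Suppose that $\zs$ exists, and let $\eta$ be an ordinal. There is an inner model $M$ of $L[\zs]$, which is a symmetric extension of $L$, such that:
\begin{enumerate}
\item $M$ and $L$ have the same $V_\eta$, reals, cardinals and cofinalities;
\item every outer model of $M$ which satisfies $\AC_\omega$ contains $\zs$;
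\item no class forcing extension of $M$ satisfies $\ZFC$.
\end{enumerate}
In particular, $L[\zs]$ is the least model of $\ZF+\AC_\omega$ which contains $M$.
\end{theorem}
\begin{proof}
In $L$, let $\tup{\cK_\alpha\mid\alpha\in\Ord}$ list the classes $\cK'(\rho,\lambda)$ for which $\rho$ is a successor cardinal. By Lemmas \ref{lem:sharp-generics} and~\ref{lem:build2}, the model $L[\zs]$ contains suitable $H_\alpha$ and $\fA_\alpha$ for every $\alpha$. Taking the least ones gives a realisation $G$ definable in $L[\zs]$. Let $M=M_G$. Then (1) holds by Theorem~\ref{thm:ZF}, and (3) will follow from (2) and Proposition~\ref{prop:noforcing}.

For (2), work in an outer model of $M$ in which $\AC_\omega$ holds and $\zs$ does not exist. Let $\rho$ be the successor in $L$ of $\aleph_\omega$. Let $\lambda$ be the successor in $L$ of a singular cardinal above $\rho$ and $\aleph(\power({}^\omega\rho))$. By Lemma~\ref{lem:covering}, both $\rho$ and $\lambda$ are regular. There is a $\cK'(\rho,\lambda)$-structure with no empty sort in $M$. Using $\AC_\omega$, choose in it a question $x_n$ of each level $n$. For $\beta<\lambda$, let
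\[R_\beta=\{\tup{v(y,x_n)\mid n<\omega}\mid y\text{ has sort }Y_\beta\}.\]
This is a non-empty subset of ${}^\omega\rho$. The map $\beta\mapsto R_\beta$ takes fewer than $\lambda$ values, so it is constant on some $S\subseteq\lambda$ of size $\lambda$. Let $r$ be a member of the constant value.

The Skolem hull of $S$ in $L_\lambda$ collapses to $L_\lambda$. By Kunen's theorem in $L[S]$, the inverse of the collapse moves no ordinals, so the hull contains $\rho$ as a subset. Given $\xi<\rho$, there is therefore a finite $a\subseteq S$ with $|a|\geq2$ and $f(a)\geq\xi$. For each $\beta\in a$ pick a respondent of sort $Y_\beta$ whose sequence of answers is $r$, and let $P$ be the resulting panel. By $(\ddagger)$, $r(d(P))>f(a)\geq\xi$. So $r\colon\omega\to\rho$ is cofinal, contradicting the regularity of $\rho$.
\end{proof}

\section{There is no criterion}\label{sec:criterion}
Throughout this section $\theta$ is a countable ordinal such that $L_\theta\models\ZFC$. These are exactly the heights of the countable transitive models of $\ZF$.

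\subsection{From graphs to models}
Let $\Gamma$ be a graph on $\theta$ such that $\tup{L_\theta,\Gamma}\models\ZFC$. In $\ZFC$, an ordinal $\alpha$ fails to be an uncountable strong limit cardinal exactly when $\alpha\leq\omega$ or $\alpha$ injects into $\power(\gamma)$ for some $\gamma<\alpha$. This is a $\Sigma_1$ property. Apply Theorem~\ref{thm:universal} over $\tup{L_\theta,\Gamma}$, with $\eta=0$, to the statements
\[\text{``at least one of $\alpha$ and $\beta$ is not an uncountable strong limit cardinal''},\]
for all $\alpha<\beta$ which are not adjacent in $\Gamma$. We call the resulting models $M_G$ the \textit{$\Gamma$-models}.

\begin{proposition}\label{prop:clique}
Let $M$ be a $\Gamma$-model.
\begin{enumerate}
\item If $N\models\ZFC$ is an outer model of $M$, then the uncountable strong limit cardinals of $N$ form a clique of $\Gamma$, which meets every club of $\theta$ definable over $L_\theta$.
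\item If $\Gamma$ has a clique $C$ which is a club of $\theta$, and $\tup{L_\theta,\Gamma,C}\models\ZFC$, then $M$ has an outer model $N$ such that $\tup{N,M}\models\ZFC$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) They form a clique by Theorem~\ref{thm:universal}. Since $L_\theta=L^N$, both clubs are definable in $N$, so they meet.

(2) Let $M=M_G$. We may assume that $C$ consists of uncountable limit cardinals of $L_\theta$. For $\delta\in C\cup\{\omega\}$, let $\delta^*$ be the next member of $C$. In $\tup{L_\theta,\Gamma,C}$, let $\RR$ be the Easton product of the forcings $\Add(\delta^+,\delta^*)$, and let $\CC$ be the Easton product of the $\CC_\alpha$, indexed by the cardinals $\kappa_\alpha$. Both $\RR$ and $\RR\times\CC$ are Easton products of Cohen forcings over a model of $\GCH$. So they preserve $\ZFC$, also with predicates for $\Gamma$, $C$ and the generic filter \cite[Chapter~15]{Jech}.

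Choose a filter $K\subseteq\RR$ which is generic over each of the countably many structures $\tup{L_\theta[G_E],\Gamma,C}$, and let $W=L_\theta[K]$. By the product lemma, every $G_E$ is $W$-generic. In $W$ there are no strong limit cardinals in any interval $(\delta,\delta^*]$, so the uncountable ones all lie in $C$. As $C$ is a clique, Lemmas \ref{lem:sigma1} and~\ref{lem:build} give rich $\cK_\alpha$-structures $\fA'_\alpha\in W$ on $Z_\alpha$. We take the least ones in the well-ordering of $W$ defined from $K$. Seen from outside, $\fA'_\alpha$ and $\fA_\alpha$ are countable and rich, so there is a map $h^*$ which restricts to an isomorphism $\fA'_\alpha\to\fA_\alpha$ for each $\alpha$.

We now rearrange the columns of $G$ into a generic filter for $\CC$. We build increasing finite partial injections $h_m$ from $J$ to $J$, sending columns over $z$ to columns over $h^*z$, and decreasing conditions $p_m\in\CC$. We require that for $e\in\dom h_m$, the column $e$ of $p_m$ is contained in $c_{h_m(e)}$. There are countably many tasks, of three kinds.
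\begin{itemize}
\item \textit{To meet a dense class $D\subseteq\CC$ definable over $\tup{W,K,\Gamma,C}$.} Let $E=\dom h_m$. The restrictions to $E$ of the members of $D$ below $p_m$ form a set in $W$, dense in $\CC_E$ below the restriction of $p_m$. Since $\tup{c_{h_m(e)}\mid e\in E}$ is $W$-generic, some member of $D$ can serve as $p_{m+1}$.
\item \textit{To put a column $e$ over $z$ into the domain.} By the genericity of $H_\alpha$, there are infinitely many $e'$ over $h^*z$ such that $c_{e'}$ extends the column $e$ of $p_m$. Send $e$ to one which is not yet in the range.
\item \textit{To put a column $e'$ over $h^*z$ into the range.} Send to it a column over $z$ which is neither in $\dom h_m$ nor used by $p_m$.
\end{itemize}
Let $h=\bigcup_mh_m$, and let $H'$ be the filter generated by the $p_m$. Then $K\times H'$ is generic for $\RR\times\CC$, and the column $e$ of $H'$ is $c_{h(e)}$. Let $N=W[H']$ and $G'=\tup{H'_\alpha,\fA'_\alpha\mid\alpha<\theta}$. By Lemma~\ref{lem:rearrange}, $M=M_{G'}$, and this is a definable class of $\tup{N,K,H',\Gamma,C}$.
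\end{proof}

\subsection{From trees to graphs}
We want to hide a tree in a graph, in such a way that no single formula can see more than finitely many of its levels.

\begin{proposition}\label{prop:trees}
There are clubs $B_k\subseteq\theta$ for $k<\omega$, each definable over $L_\theta$ with parameters, and a continuous map $T\mapsto\Gamma_T$ from non-empty trees on $\omega$ to graphs on $\theta$, such that:
\begin{enumerate}
\item $\tup{L_\theta,\Gamma_T}\models\ZFC$;
\item if some clique of $\Gamma_T$ meets every $B_k$, then $T$ has an infinite branch;
\item if $T$ has an infinite branch, then $\Gamma_T$ has a club clique $C$ such that $\tup{L_\theta,\Gamma_T,C}\models\ZFC$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix an increasing sequence $\tup{\theta_n\mid n<\omega}$ cofinal in $\theta$. List $\omega^{<\omega}$ as $\tup{t_m\mid m<\omega}$, each sequence after its proper initial segments. List the formulas of the language $\{\in,\Gamma,C\}$, written with $\lnot,\land,\exists$, as $\tup{\psi_j\mid j<\omega}$, each after its proper subformulas.

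\smallskip\noindent\textit{The clubs.} Let $B_0=\theta$, and suppose that $B_0\supseteq\dots\supseteq B_k$ are defined. Let $U\subseteq\omega^{\leq k}$ be a tree in $L_\theta$ with a node of length $k$, and let $t$ be such a node or the symbol $*$. A condition $p$ in $\QQ(k,U,t)$ is a tuple in $L_\theta$ consisting of:
\begin{itemize}
\item an ordinal $\gamma_p$, its \textit{length}, and a graph $\Gamma_p$ on $\gamma_p$;
\item a labelling $\ell_p\colon\gamma_p\to U$, such that $|\ell_p(\alpha)|=\max\{j\leq k\mid\alpha\in B_j\}$ and adjacent ordinals have comparable labels;
\item a clique $C_p$ of $\Gamma_p$, which contains the supremum of each of its non-empty subsets, and all of whose labels are initial segments of $t$. If $t=*$, then $C_p=\varnothing$.
\end{itemize}
We let $q\leq p$ if $p$ is the restriction of $q$ to $\gamma_p$. A condition can be lengthened by adding isolated points. If $t\neq *$, we can also add a new last point to $C_p$, adjacent exactly to $C_p$ and labelled by the appropriate initial segment of $t$. Every decreasing sequence of conditions which belongs to $L_\theta$ has a lower bound: take the union, and if $t\neq*$ add a last point in this way.

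Define $p\forces^*\psi(\vec a)$, for $\vec a\in L_\theta$, as follows. Atomic formulas are evaluated in $\tup{L_\theta,\Gamma_p,C_p}$. A conjunction is forced if both conjuncts are, an existential statement is forced if some instance is, and $\lnot\psi$ is forced if no extension forces $\psi$. For each $\psi$ this relation is definable over $L_\theta$, uniformly in $U$ and $t$, and it persists to extensions.

Let $\Delta(k,U,t,\zeta)$ be the class of conditions $p$ of length greater than $\zeta$ which decide $\psi_j(\vec a)$ for all $j\leq k$ and $\vec a\in L_\zeta$, and such that $C_p\not\subseteq\zeta$ if $t\neq*$. It is dense, by the closure just noted. Let $B_{k+1}$ be the set of limit ordinals $\delta\in B_k\setminus\theta_k$ such that for all $U$, $t$ and $\zeta<\delta$, every condition of length ${<}\delta$ has an extension of length ${<}\delta$ in $\Delta(k,U,t,\zeta)$. By Replacement in $L_\theta$, this is a definable club.

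Let $\depth(\alpha)=\max\{k\mid\alpha\in B_k\}$. This is at most $k$ for $\alpha<\theta_k$, so every proper initial segment of the depth function is in $L_\theta$.

\smallskip\noindent\textit{The graph.} Given $T$, let $T^*$ be the set of $t\in\omega^{<\omega}$ such that $t_m\in T$ whenever $m<|t|$ and $t_m\subseteq t$. This is a tree with the same infinite branches as $T$. It has nodes of every length, since we can take the first entry to be large. The tree $U_k=T^*\cap\omega^{\leq k}$ depends on finitely many bits of $T$, and so it belongs to $L_\theta$.

An \textit{approximation} is a graph on an ordinal $\gamma<\theta$ with a labelling $\ell\colon\gamma\to T^*$, both in $L_\theta$, such that $|\ell(\alpha)|=\depth(\alpha)$ and adjacent ordinals have comparable labels. Suppose that we have an approximation and a clique which, when the labels are cut down to length at most $k$, form a condition in $\QQ(k,U_k,t)$. The \textit{$(k,t,\zeta)$-move} extends them as follows. Add an isolated point, so that the length $\gamma$ is a successor. Cut down the labels, and extend the resulting condition to one in $\Delta(k,U_k,t,\zeta)$ of length less than $\min(B_{k+1}\setminus\gamma)$. Then restore the old labels. The points from $\gamma$ onwards have depth at most $k$, so the result is again an approximation.

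Start with the empty approximation. At stage $m$, first make the $(k,*,\theta_m)$-moves for all $k\leq m$, with the empty clique. Next, if $t_m\in T^*$, let $n=|t_m|$, and take the clique already attached to the immediate predecessor of $t_m$, or the empty clique if $n=0$. Extend it by making the $(k,t_m\restriction k,\theta_n)$-moves for all $k\leq n$ in turn, and attach the resulting clique $C(t_m)$ to $t_m$. By induction all the labels on $C(t)$ are initial segments of $t$, so these moves are legitimate.

Let $\Gamma_T$ be the union of the graphs. We make all choices by a fixed enumeration of $L_\theta$. Then each stage depends on finitely many bits of $T$, so the map is continuous.

\smallskip\noindent\textit{Verification.} The labels on a clique are pairwise comparable. If the clique meets every $B_k$, then their lengths are unbounded and their union is a branch. This proves (2).

Let $x$ be a branch of $T$, and let $C=\bigcup_nC(x\restriction n)$. These closed cliques end-extend each other and are unbounded in $\theta$, so $C$ is a club clique. Fix $k$. For $n\geq k$, let $p_n$ be the condition produced by the $(k,x\restriction k,\theta_n)$-move at the stage of $x\restriction n$. The $p_n$ form a decreasing sequence in $\QQ(k,U_k,x\restriction k)$, and $p_n$ decides $\psi_j(\vec a)$ for all $j\leq k$ and $\vec a\in L_{\theta_n}$. By induction on $j\leq k$,
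\[\tup{L_\theta,\Gamma_T,C}\models\psi_j(\vec a)\iff\exists n\ p_n\forces^*\psi_j(\vec a).\]
The only non-trivial step is negation, where we use that each instance is decided by some $p_n$.

So for $\vec a\in L_{\theta_n}$, the truth of $\psi_k(\vec a)$ is equivalent to $p_n\forces^*\psi_k(\vec a)$, which is definable over $L_\theta$. This gives Separation for $\psi_k$. If $\psi_k$ is $\exists y\,\psi_j$, then for each true instance with $\vec a\in L_{\theta_n}$ there is $b$ with $p_n\forces^*\psi_j(\vec a,b)$, and Collection in $L_\theta$ bounds such witnesses. As $k$ was arbitrary, this proves (3). The same argument, using the $(k,*,\theta_m)$-moves and $C=\varnothing$, proves (1) for every $T$.
\end{proof}

\subsection{The complexity of restorability}
We code countable models by binary relations on $\omega$.

\begin{theorem}\label{thm:complete}
The set of codes of restorable models of $\ZF$ of height $\theta$ is analytic, and every analytic set is Borel reducible to it. The same holds if we require the outer model $N$ to satisfy $\ZFC$ with a predicate for the given model. In particular, no first-order theory and no sentence of $L_{\omega_1,\omega}$ singles out the restorable models among the countable transitive models of $\ZF$ of height $\theta$.
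\end{theorem}
\begin{proof}
A model of $\ZF$ is isomorphic to a transitive model of height $\theta$ exactly when its ordinals have order type $\theta$, which is a Borel condition. Restorability asks for a code of another such model, satisfying $\ZFC$, and an embedding onto a transitive part of it. So it is analytic, in both versions.

For each triple $\tup{\alpha,\cK,\kappa}\in L_\theta$ which can occur as $\tup{\alpha,\cK_\alpha,\kappa_\alpha}$, fix in advance an $L_\theta$-generic filter for the corresponding $\CC_\alpha\times\BS_\alpha$. For every non-empty tree $T$ these choices determine a realisation, and so a $\Gamma_T$-model $M_T$. The names in $\HS_\beta$ and their values depend only on $\Gamma_T\restriction\beta$, and hence on finitely many bits of $T$. Listing the values along a fixed enumeration of the pairs $\tup{\beta,\dot x}\in\theta\times L_\theta$, and omitting repetitions, gives a code for $M_T$ as a Borel function of $T$.

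By Propositions \ref{prop:clique} and~\ref{prop:trees}, if $T$ has an infinite branch, then $M_T$ is restorable in the stronger sense. If it has none, then $M_T$ is not restorable at all. The set of trees with an infinite branch is complete analytic. The last claim follows because the models of a countable theory, or of a sentence of $L_{\omega_1,\omega}$, form a Borel set.
\end{proof}

With a mild hypothesis we can exhibit two models with the same theory on opposite sides. This also shows that $\zs$ is not needed to separate restoring choice from forcing it.

\begin{theorem}\label{thm:pair}
If there is an inaccessible cardinal, then there are elementarily equivalent countable transitive models $M$ and $M'$ of $\ZF$ such that $M$ is restorable, no class forcing extension of $M$ satisfies $\ZFC$, and $M'$ is not restorable.
\end{theorem}
\begin{proof}
By the hypothesis and condensation, there is a countable $\theta$ such that $L_\theta$ satisfies $\ZFC$ with a predicate for its own satisfaction relation. Let $L_{\theta'}$ be the collapse of the set of elements of $L_\theta$ which are definable without parameters. In each of the two models, let $\Gamma$ join $\alpha<\beta$ when $L_\alpha\prec L_\beta$. Let $M$ and $M'$ be $\Gamma$-models over $L_\theta$ and $L_{\theta'}$ respectively. The symmetric system is definable without parameters, and by the Restriction Lemma every sentence is decided by the trivial condition. Since $L_\theta\equiv L_{\theta'}$, we get $M\equiv M'$.

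The set $C=\{\alpha<\theta\mid L_\alpha\prec L_\theta\}$ is a club clique, definable from the satisfaction relation. So $M$ is restorable by Proposition~\ref{prop:clique}(2). By Proposition~\ref{prop:clique}(1), every outer model of $M$ or $M'$ which satisfies $\ZFC$ satisfies $\chi$. So Proposition~\ref{prop:noforcing} applies to $M$. If $M'$ were restorable, then $L_{\theta'}$ would be the union of an elementary chain of its proper initial segments. This is impossible, as all of its elements are definable.
\end{proof}

\section{Further research}
The models constructed here use finite supports, and countable choice fails in them. Larger supports would require rich structures whose small substructures lie in the ground model, and Lemma~\ref{lem:build} does not provide these.

\begin{question}
Can the models in Theorems \ref{thm:universal} and~\ref{thm:complete} satisfy $\DC$? Is there an inner model of $\ZF+\DC$ without $\zs$ whose least outer model satisfying $\ZFC$ is $L[\zs]$?
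\end{question}

The proof of Theorem~\ref{thm:sharp} gets by with countable choice because it uses the combinatorics of $L$, and this resource is exhausted once $\zs$ is present.

\begin{question}
Can $\ZFC$ be weakened to $\ZF+\DC$ in Corollary~\ref{cor:sigma13}?
\end{question}

Finally, the Cohen subsets in Theorem~\ref{thm:universal} serve only to supply indistinguishable sets of high rank. Hayut and Shani \cite{HS} obtain failures of choice of unbounded rank inside the extension by a single Cohen real.

\begin{question}
In Theorem~\ref{thm:universal}(2), can the Cohen subsets of the $\kappa_\alpha$ be replaced by one Cohen real over $V$?
\end{question}

\end{document}
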